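\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\supp}{supp}

\title[$q$-orthogonal polynomials with general weights]{Asymptotics and universality of $q$-orthogonal polynomials with general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study polynomials orthogonal with respect to a general, possibly varying, weight of log-normal type on any measure invariant under $x\mapsto qx$, with $q$ fixed. Continuous weights and weights on $q$-lattices are included, and no $q$-difference equation or analyticity is assumed. We prove that the Christoffel--Darboux kernel has universal limits in the bulk and at a soft upper edge. At such an edge we obtain strong asymptotics of the polynomials, their norms and their recurrence coefficients. We also classify the positive solutions of the $q$-Freud equations of every order, and solve the connection problem for the asymptotically periodic ones.
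\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Orthogonal polynomials owe much of their usefulness to the fact that their behaviour at large degree depends very little on the weight. For exponential weights this principle is made precise by the proof of Freud's conjecture \cite{LMS}, and by the asymptotic and universality theorems of Deift \textit{et al.} \cite{DKMVZ} and Baik \textit{et al.} \cite{BKMM}. The $q$-analogues of these weights lie outside that theory. They decay only like $\exp(-c\log^2|x|)$, they are often carried by geometric lattices, and their $q$-difference equations determine them only up to a $q$-periodic factor.

Here we prove asymptotic and universality theorems for general weights of this kind. We then determine all positive solutions of the associated equations of $q$-Painlev\'e type.

\subsection{Notation}
Fix $0<q<1$ and put $\ell=\log(1/q)$. We write $\R^*=\R\setminus\{0\}$ and $\C^*=\C\setminus\{0\}$, and use the standard symbols $(x;q)_k$ and $(x_1,\dots,x_k;q)_\infty$. In an integral over $x$, the letter $t$ stands for $\log|x|$. For $f\not\equiv0$ holomorphic on $\C^*$, let
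\[ M_f(t)=\log\max_{|z|=e^t}|f(z)|. \]
This function is convex. If $f$ is a polynomial, its slopes lie in $[0,\deg f]$.

\begin{definition}
A \emph{reference measure} is a non-zero, locally finite positive measure $\sigma$ on $\R^*$ that is invariant under $x\mapsto qx$. Let $r\in\{1,2,\dots,\infty\}$ be the number of points of $\supp\sigma$ with $q<|x|\le1$. The \emph{density} of $\sigma$ is $D=r/\ell$.
\end{definition}

One example is $C(x)\,dx/|x|$ with $C(qx)=C(x)$. Another is counting measure on $\pm cq^{\Z}$, for which $|x|\,d\sigma$ gives the Jackson integral. Unions of lattices and singular continuous measures are also allowed, and $\sigma$ need not be symmetric.

\subsection{Background}
Let $P_j$ be the monic orthogonal polynomials of a measure $\mu$. We set
\[ \gamma_j=\int P_j^2\,d\mu,\qquad xP_j=P_{j+1}+\beta_jP_j+\alpha_jP_{j-1},\qquad K_n(x,x')=\sum_{j<n}\frac{P_j(x)P_j(x')}{\gamma_j}, \]
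so that $\alpha_j=\gamma_j/\gamma_{j-1}$.

Ismail \cite{Ism} showed that three classical families with log-normal decay are described near their largest zeros by the $q$-Airy function
\[ A_p(z)=\sum_{k\ge0}\frac{p^{k^2}(-z)^k}{(p;p)_k}. \]
Ismail and Li \cite{IL} extended this, taking the asymptotics of the recurrence coefficients as a hypothesis. Limits of $K_n$ were computed for exactly solvable weights by Muttalib \textit{et al.} \cite{MCIN} and Forrester \cite{For}. They describe a crystalline state \cite{BBP}, and the corresponding random matrix ensembles have been proposed as a universality class for critical level statistics \cite{MCI}.

For general weights on $\{q^k\}_{k\ge0}$, Van Assche and Van Baelen \cite{VV} found $\lim n^{-2}\log\gamma_n$, building on work of Kuijlaars. Joshi and Lasic Latimer obtained strong asymptotics from a $q$-Riemann--Hilbert problem, first for a class of weights on a bounded lattice \cite{JL1} and then for the weight $1/(-x^4;q^4)_\infty$ on $\pm q^\Z$ \cite{JL2}. The recurrence coefficients of the latter weight solve the $q$-Painlev\'e equation of Ismail and Mansour \cite{IM},
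\begin{equation}\label{qP}
\alpha_n(\alpha_{n+1}+q^{n-1}\alpha_n+q^{-2}\alpha_{n-1}-q^{2n-3}\alpha_{n+1}\alpha_n\alpha_{n-1})=(q^{-n}-1)q^{1-n},
\end{equation}
with $\alpha_0=0$. Weights of higher order, and the description of all positive solutions of Equation \eqref{qP}, are left open in \cite{JL2}.

\subsection{Defining the weights and the model}
We consider measures $d\mu_n=w_n\,d\sigma$, where the $w_n$ are positive Borel functions on $\R^*$. The natural macroscopic variable is $s=n^{-1}\log|x|$.

\begin{definition}\label{adm}
Let $v:\R\to\R$ be continuous, with $v(s)$ non-increasing near $-\infty$ and $v(s)-s$ non-decreasing near $+\infty$. The sequence $\mu_n$ is \emph{admissible with potential $v$} if
\[ \log w_n(\pm e^{ns})=-2n^2(v(s)+o(1)) \]
locally uniformly in $s$, and if for every sufficiently large $A$
\begin{equation}\label{tails}
\int_{t\le-An}d\mu_n\le e^{-2n^2(v(-A)+o(1))},\qquad
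\int_{t\ge An}|e^{-An}x|^{3n}d\mu_n\le e^{-2n^2(v(A)+o(1))}.
\end{equation}
\end{definition}

For example, $w_n(x)=\exp(-2n^2v(n^{-1}\log|x|))$ is admissible whenever $v$ is continuous, $v'\le-\varepsilon<0$ near $-\infty$ and $v'\ge2$ near $+\infty$.

\begin{definition}\label{eqdef}
The \emph{equilibrium potential} is the convex function $U$ that is constant near $-\infty$, equals $s-c_v$ near $+\infty$ for some constant $c_v$, and whose second derivative $\nu=U''$ satisfies
\[ \nu\le D\,ds,\qquad \nu=0\ \text{ on }\{U<v\},\qquad \nu=D\,ds\ \text{ on }\{U>v\}. \]
If $D=\infty$, the first condition is void and the last means that $U\le v$.
\end{definition}

Appendix \ref{appU} shows that $U$ exists and is unique. We call $\{U>v\}$ the saturated region. Both this set and $\supp\nu$ may have any number of components.

\begin{definition}
A point $s_0$ is \emph{regular} if it has a compact neighbourhood $I=[a,b]$ on which $v$ is $C^2$ with $0<v''<D$, and there are $C^2$ functions $V_n$ such that, uniformly for $t\in nI$,
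\[ w_n(\pm e^t)=(1+o(1))e^{-2V_n(t)},\qquad V_n''(t)=v''(t/n)+o(1). \]
A regular point is a \emph{bulk point} if $U=v$ near $s_0$. It is a \emph{soft edge} if $U=v$ on a left neighbourhood of $s_0$ and $U<v$ on $(s_0,\infty)$, which forces $U'(s_0)=v'(s_0)=1$.
\end{definition}

At a regular point $n^{-1}V_n'(ns)\to v'(s)$ uniformly on $I$. For integers $j$ with $j/n\to v'(s_0)$ we may therefore define $t_j\in nI$ by
\begin{equation}\label{tj}
V_n'(t_j)=j .
\end{equation}
All our limits are expressed through the following model.

\begin{definition}\label{model}
Let $0<\kappa<D$ and $\tau\in\R$. Let $\sigma_\tau$ be the image of $\sigma$ under $x\mapsto y=e^{-\tau}x$, and put
\[ d\lambda_\tau(y)=e^{-\kappa\log^2|y|}\,d\sigma_\tau(y). \]
Let $\cH_\tau$ and $\cH^-_\tau$ be the closed spans of $\{y^k\}_{k\in\Z}$ and $\{y^k\}_{k<0}$ in $L^2(\lambda_\tau)$. Their kernels are $\cK_\tau$ and $\cK_\tau^-$, given by $\sum_i\phi_i(y)\phi_i(y')$ for a real orthonormal basis $\phi_i$. Let
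\[ F_\tau(y)=1+\Lambda(\tau)y^{-1}+\cdots \]
be the component of $1$ orthogonal to $\cH^-_\tau$, and let $\Gamma(\tau)=\|F_\tau\|^2$.
\end{definition}

Section \ref{secmodel} shows that these spaces consist of holomorphic functions on $\C^*$, that $\Gamma>0$, and that all these objects are real-analytic and $\ell$-periodic in $\tau$.

\subsection{Main results}
In the first two theorems $P_n,\gamma_n,\alpha_n,\beta_n$ and $K_n$ refer to $\mu_n$, and the model is taken with $\kappa=v''(s_0)$. We begin with the polynomials.

\begin{theorem}\label{T1}
Let $\mu_n$ be admissible, with a soft edge $s_0$. Then, as $n\to\infty$,
\[ P_n(z)=z^n\bigl(F_{t_n}(e^{-t_n}z)+o(1)\bigr) \]
uniformly for $|z|\ge\varepsilon e^{t_n}$, for each $\varepsilon>0$. Moreover,
\begin{align*}
\gamma_n&=e^{2nt_n-2V_n(t_n)}\bigl(\Gamma(t_n)+o(1)\bigr),\\
\alpha_n&=e^{2t_n-1/\kappa}\Bigl(\frac{\Gamma(t_n)}{\Gamma(t_n-1/\kappa)}+o(1)\Bigr),\\
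\beta_n&=e^{t_n}\bigl(\Lambda(t_n)-e^{1/\kappa}\Lambda(t_n+1/\kappa)+o(1)\bigr).
\end{align*}
\end{theorem}

Since $\Gamma(\tau)=\|F_\tau\|^2$, the region $|x|\asymp e^{t_n}$ carries asymptotically the whole norm of $P_n$. The second theorem is universality of the kernel.

\begin{theorem}\label{T2}
Let $\mu_n$ be admissible, let $s_0$ be a bulk point, and let $j$ be integers with $j/n\to v'(s_0)$. Then, locally uniformly for $y,y'\in\C^*$,
\begin{equation}\label{univ}
e^{-2V_n(t_j)}(yy')^{-j}K_n(e^{t_j}y,e^{t_j}y')=\cK_{t_j}(y,y')+o(1).
\end{equation}
At a soft edge the same holds with $j=n$ and with $\cK^-$ in place of $\cK$.
\end{theorem}

Thus, whenever $t_j\to\tau$ modulo $\ell$, the correlation measures of the $n$-point orthogonal polynomial ensemble, rescaled by $e^{-t_j}$, converge to those of the determinantal process of $\cH_\tau$ or $\cH_\tau^-$. The weight enters only through the density $\kappa$ and the phase $\tau$.

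For a fixed measure only the tail matters. The next result is a $q$-analogue of Freud's conjecture.

\begin{theorem}\label{T3}
Let $\mu$ be a finite positive measure on $\R$. Suppose that outside a bounded interval $d\mu=(1+o(1))e^{-2V(\log|x|)}d\sigma$ as $|x|\to\infty$, where $V$ is $C^2$ and $V''(t)\to\kappa\in(0,D)$ as $t\to\infty$. Then Theorem \ref{T1} and the edge case of Theorem \ref{T2} hold with $V_n=V$. Equation \eqref{univ} holds whenever $j\to\infty$ and $n-j\to\infty$.
\end{theorem}

For quadratic $V$, the rescaled recurrence coefficients are therefore asymptotically periodic if $\kappa\ell$ is rational and quasi-periodic otherwise. If $d\sigma=dx/|x|$ they converge, and $F_\tau$ is a $q$-Airy function (Remark \ref{airy}).

Our last theorem concerns the $q$-Freud weights
\begin{equation}\label{wdef}
w(x)=\prod_{k\ge0}\Phi(q^kx)^{-1},
\end{equation}
where $\Phi$ is an even monic polynomial of degree $2m\ge2$, positive on $\R$, with $\Phi(0)=1$. The choice $\Phi=1+x^{2m}$ gives $w=1/(-x^{2m};q^{2m})_\infty$. Let $\mathcal J$ be the Jacobi matrix with zero diagonal and off-diagonal entries $\sqrt{\alpha_1},\sqrt{\alpha_2},\dots$, and let $[\,\cdot\,]_n$ denote the leading $n\times n$ block. We write the \emph{$q$-Freud equations} in the form
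\begin{equation}\label{hier}
\det[\Phi(\mathcal J)]_n=q^{-n^2},\qquad n\ge1 .
\end{equation}
The $n$th equation determines $\alpha_{n+m-1}$ from its predecessors. For $\Phi=1+x^4$ the positive solutions are those of Equation \eqref{qP}, as we check in Section \ref{secP}.

Let $\Xi_m$ be the set of positive $m$-periodic sequences $(\xi_n)_{n\in\Z}$ such that $\xi_1\cdots\xi_m=1$ and, if $m$ is even,
\begin{equation}\label{slab}
q\le X\le q^{-1},\qquad X=\frac{\xi_1\xi_3\cdots\xi_{m-1}}{\xi_2\xi_4\cdots\xi_m}.
\end{equation}

\begin{theorem}\label{T4}
\begin{enumerate}
\item[(i)] The positive solutions of Equation \eqref{hier} are exactly the recurrence coefficients of the measures $|x|w(x)\,d\sigma$, where $\sigma$ is a symmetric reference measure.
\item[(ii)] If $r\ge m$, there is $\xi\in\Xi_m$ such that
\begin{equation}\label{per}
\alpha_n=q^{1-2n/m}(\xi_n+o(1)).
\end{equation}
If $r<m$, then instead
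\[ \lim_{n\to\infty}\frac{\log(\alpha_1\cdots\alpha_n)}{n^2\ell}=\frac2{\sqrt{mr}}-\frac1r<\frac1m . \]
\item[(iii)] For each $\xi\in\Xi_m$, exactly one positive solution satisfies Equation \eqref{per}. Its moments are given in terms of $\xi$ by Equation \eqref{conn}.
\end{enumerate}
\end{theorem}

These weights have $\kappa=m/\ell$ once a $q$-periodic factor is absorbed into $\sigma$. Part (ii) thus shows that the threshold $D$ in Theorem \ref{T3} cannot be raised. The measure of \cite{JL2} lies exactly at the threshold, and is the case $\xi=1$ of the following corollary.

\begin{corollary}\label{C}
The positive solutions of Equation \eqref{qP} with $\alpha_0=0$ correspond bijectively to the numbers $\xi\in[q^{1/2},q^{-1/2}]$ through
\[ \alpha_1=\xi\,\frac{(q,-q\xi^{-2},-q^3\xi^2;q^4)_\infty}{(q^3,-q\xi^2,-q^3\xi^{-2};q^4)_\infty}. \]
The sequence $q^{n-1}\alpha_n$ tends to $\xi$ along odd $n$ and to $1/\xi$ along even $n$.
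\end{corollary}

\subsection{Outline}
Section \ref{secsamp} proves a local sampling inequality, which bounds a holomorphic function by its values on $\supp\sigma$. We apply it to the model in Section \ref{secmodel} and to polynomials on the macroscopic scale in Section \ref{secglob}. Section \ref{secglue} joins the two scales, and Theorems \ref{T1}--\ref{T3} follow in Section \ref{secproof} by a normal families argument in the spirit of \cite{Lub}. Theorem \ref{T4} and Corollary \ref{C} are proved in Section \ref{secP}. Appendix \ref{appU} treats the equilibrium potential.

\section{Sampling inequalities}\label{secsamp}
The first lemma is a local form of Beurling's weak limit argument. That argument, combined with Jensen's formula, gives the density theorem for Gaussian shift-invariant spaces in \cite{GRS}. See also \cite{BDHK,BBG} for small Fock spaces.

\begin{lemma}\label{remez}
Let $0\le\kappa'<D$. There are $L,C>0$, depending only on $\sigma$ and $\kappa'$, with the following property. If $f\not\equiv0$ is holomorphic on $\C^*$, $\theta,b\in\R$, and
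\[ M_f(\theta+h)\le M_f(\theta)+bh+\tfrac12\kappa'h^2\qquad(|h|\le L), \]
then
\[ e^{2M_f(\theta)}\le C\int_{|t-\theta|\le L}|f(x)|^2e^{-2b(t-\theta)}\,d\sigma(x). \]
\end{lemma}

\begin{proof}
The hypothesis and conclusion keep their form when $f(z)$ is replaced by $cz^kf(q^iz)$ with $k,i\in\Z$. We may therefore assume that $\theta\in[0,\ell]$, $b\in[0,1]$ and $M_f(\theta)=0$.

Suppose there is a counterexample for each $L=C=1,2,\dots$. By Montel's theorem a subsequence converges locally uniformly on $\C^*$. The limit $f$ is not identically zero, vanishes on $\supp\sigma$, and satisfies $M_f(t)\le\frac12\kappa't^2+O(1+|t|)$.

If $r=\infty$, the zeros of $f$ accumulate in $\C^*$, which is impossible. If $r<\infty$, let $N(t)$ be the mean of $\log|f|$ on $|z|=e^t$. Jensen's formula gives, as $t\to\infty$,
\[ N(t)+N(-t)=2N(0)+\sum_{f(z)=0}\bigl(t-\bigl|\log|z|\bigr|\bigr)_+\ge Dt^2-O(t). \]
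The left side is at most $\kappa't^2+O(t)$, a contradiction.
\end{proof}

We apply this at a point where a penalised potential touches $M_f$ from above.

\begin{lemma}\label{samp}
Let $0\le\kappa_1<D$. There are $\delta,L,C>0$, depending only on $\sigma$ and $\kappa_1$, with the following property. Let $J$ be a closed interval, possibly unbounded, let $t_*\in J$, and let $V\in C^2(J)$ satisfy $V''\le\kappa_1$. Let $f\not\equiv0$ be holomorphic on $\C^*$, and suppose that
\begin{equation}\label{pen}
M_f(t)-V(t)-\delta(t-t_*)^2
\end{equation}
attains its maximum over $J$ at distance at least $L$ from the ends of $J$. Then
\begin{equation}\label{sampineq}
e^{2M_f(t_*)-2V(t_*)}\le C\int_{t\in J}|f(x)|^2e^{-2V(t)-\delta(t-t_*)^2}d\sigma(x).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\delta$ with $\kappa'=\kappa_1+2\delta<D$, and take $L$ from Lemma \ref{remez}. Let $\theta$ be the maximum point and $d=|\theta-t_*|$. Then Lemma \ref{remez} applies with $b=V'(\theta)+2\delta(\theta-t_*)$. For $|t-\theta|\le L$ we have $|t-t_*|\le d+L$ and
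\[ -b(t-\theta)\le V(\theta)-V(t)+\tfrac12\kappa_1L^2+2\delta Ld . \]
By maximality, the left side of \eqref{sampineq} is at most $e^{2M_f(\theta)-2V(\theta)-2\delta d^2}$. It is therefore bounded by the integral in \eqref{sampineq} times
\[ C\exp\bigl(\kappa_1L^2-2\delta d^2+4\delta Ld+\delta(d+L)^2\bigr), \]
and this factor is bounded in $d$.
\end{proof}

\section{The model problem}\label{secmodel}
Fix $0<\kappa<D$ and put $e_k(y)=e^{-k^2/(2\kappa)}y^k$. Completing the square shows that the Gram matrix $G(\tau)$ of the $e_k$ in $L^2(\lambda_\tau)$ is
\begin{equation}\label{gram}
G_{jk}(\tau)=e^{-(j-k)^2/(4\kappa)}\int(\operatorname{sgn}x)^{j+k}\exp\Bigl(-\kappa\Bigl(t-\tau-\frac{j+k}{2\kappa}\Bigr)^2\Bigr)d\sigma(x).
\end{equation}
For a lattice the integral is a theta function of $\tau$. In general it is entire, $\ell$-periodic, and bounded on horizontal strips uniformly in $j,k$. Hence $G(\tau)$ is an entire function with values in the bounded operators on $l^2(\Z)$.

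\begin{lemma}\label{riesz}
For real $\tau$, the $e_k$ form a Riesz basis of $\cH_\tau$, and their $l^2$ combinations converge locally uniformly on $\C^*$. Every holomorphic function $f$ on $\C^*$ with
\begin{equation}\label{growth}
|f(y)|\le Ce^{\frac12\kappa\log^2|y|},\qquad \int|f|^2d\lambda_\tau<\infty
\end{equation}
is such a combination.
\end{lemma}

\begin{proof}
Let $f=\sum c_ke_k$ satisfy \eqref{growth}. Apply Lemma \ref{samp} to the reference measure $\sigma_\tau$, with $J=\R$ and $V(t)=\kappa t^2/2$. The maximum is attained because \eqref{pen} tends to $-\infty$ at both ends. By Parseval's identity on circles, and by integrating \eqref{sampineq} over $t_*$,
\[ \sqrt{\pi/\kappa}\sum_k|c_k|^2=\int_\R\sum_k|c_k|^2e^{2kt-k^2/\kappa-\kappa t^2}dt\le\int_\R e^{2M_f(t)-\kappa t^2}dt\le C\int|f|^2d\lambda_\tau, \]
with $C$ independent of $f$. This proves the last assertion and, for Laurent polynomials, the lower Riesz bound. The upper bound is the boundedness of $G$. Locally uniform convergence follows from $\sum_k|e_k(y)|^2\le Ce^{\kappa\log^2|y|}$.
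\end{proof}

Thus $G$ and its compressions $G_{<0}$ and $G_{\le0}$ to the indicated indices are invertible, and
\begin{equation}\label{formulas}
\cK_\tau(y,y')=\sum_{j,k}(G^{-1})_{jk}e_j(y)e_k(y'),\qquad
\frac{F_\tau}{\Gamma(\tau)}=\sum_{k\le0}(G_{\le0}^{-1})_{0k}\,e_k .
\end{equation}
In particular $1/\Gamma=(G_{\le0}^{-1})_{00}$. The kernel $\cK_\tau^-$ is obtained from $G_{<0}$ in the same way. The claims following Definition \ref{model} are now proved.

\begin{remark}\label{airy}
Let $d\sigma=dx/x$ on $(0,\infty)$ and $p=e^{-1/(2\kappa)}$. Then $\int y^kd\lambda_\tau=\sqrt{\pi/\kappa}\,p^{-k^2/2}$, and Euler's identity gives
\[ \int A_p(p^{1/2}/y)\,y^{-k}d\lambda_\tau=\sqrt{\pi/\kappa}\,p^{-k^2/2}(p^{1-k};p)_\infty, \]
which vanishes for $k\ge1$. Hence $F_\tau=A_p(p^{1/2}/y)$ and $\Gamma=\sqrt{\pi/\kappa}\,(p;p)_\infty$. For $d\sigma=dx/|x|$ on $\R^*$, the same calculation with $p=e^{-2/\kappa}$ gives $F_\tau=A_p(p^{1/2}/y^2)$ and $\Gamma=2\sqrt{\pi/\kappa}\,(p;p)_\infty$.
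\end{remark}

\section{Global estimates}\label{secglob}
Let $\mu_n$ be admissible, and let $\|\cdot\|$ be the norm of $L^2(\mu_n)$. We first prove an inequality of Bernstein--Walsh type.

\begin{lemma}\label{BW}
We have $M_p(ns)\le n^2(U(s)+o(1))$, locally uniformly in $s$ and uniformly over non-zero polynomials with $\deg p\le n+1$ and $\|p\|\le1$.
\end{lemma}

\begin{proof}
The functions $n^{-2}M_p(ns)$ are convex, with slopes in $[0,1+1/n]$. Suppose the lemma fails. After passing to a subsequence and multiplying the polynomials $p_n$ by constants in $(0,1]$, these functions converge locally uniformly to a convex function $u$, with slopes in $[0,1]$, that exceeds $U$ somewhere. By Lemma \ref{comp}, we reach a contradiction if $u(s)-\kappa's^2/2$ is convex on each component of $\{u>v\}$ for every $0\le\kappa'<D$.

If this convexity fails, there are a compact interval $J\subset\{u>v\}$ and a polynomial $\psi$ with $\psi''=\kappa'$ such that $\max_J(u-\psi)$ is attained at neither end of $J$. For large $n$, the function $M_{p_n}(t)-n^2\psi(t/n)$ then has its maximum over $nJ$ at a point $\theta$ whose distance from the ends exceeds $L$. Lemma \ref{remez}, with $b=n\psi'(\theta/n)=O(n)$, gives
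\[ e^{2M_{p_n}(\theta)}\le e^{O(n)}\int_{|t-\theta|\le L}|p_n|^2d\sigma\le e^{2n^2(v(\theta/n)+o(1))}. \]
So $u\le v$ at some point of $J$, which is false.
\end{proof}

Next we discretise $\nu$. Fix $\eta>0$ and let
\[ N_\eta=\{x\in\supp\sigma:(U-v)(n^{-1}\log|x|)\ge\eta\}. \]

\begin{lemma}\label{nodes}
\begin{enumerate}
\item[(a)] For large $n$ there are $z_1,\dots,z_n\in\R^*$, including all points of $N_\eta$, such that the numbers $s_i=n^{-1}\log|z_i|$ lie in $\supp\nu$ and $n^{-1}\sum\delta_{s_i}\to\nu$ weakly.
\item[(b)] Let $\Omega$ be a bounded open interval, possibly empty. Let $T_n$ be polynomials of degree at most $n+1$ that vanish on $N_\eta$ and satisfy
\[ M_{T_n}(ns)\le n^2\bigl(\max(U(s),v(s))-2\eta+o(1)\bigr) \]
locally uniformly for $s\notin\Omega$. Then $\int_{t\notin n\Omega}|T_n|^2d\mu_n\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cover the compact set $\{U-v\ge\eta\}$ by a finite union $B$ of compact intervals inside $\{U>v\}$. The set $B$ is empty if $D=\infty$, and $\nu(B)<1$ in all cases. Take all points of $\supp\sigma$ with $\log|x|\in nB$. Their normalised counting measures converge to $D\,ds|_B=\nu|_B$. Choose the remaining $s_i$ as quantiles of $\nu|_{\R\setminus B}$.

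(b) Choose $A$ so large that \eqref{tails} holds, $\Omega\subset(-A,A)$ and $U(\pm A)\le v(\pm A)$. At points of $\supp\sigma$ with $t/n\in[-A,A]\setminus\Omega$, either $T_n=0$ or $|T_n|^2w_n\le e^{-2n^2(\eta+o(1))}$. These points have total $\sigma$-measure $O(n)$. By the maximum principle,
\[ |T_n(x)|\le e^{M_{T_n}(-An)}\quad(t\le-An),\qquad |T_n(x)|\le|e^{-An}x|^{n+1}e^{M_{T_n}(An)}\quad(t\ge An). \]
By \eqref{tails}, the two tails also contribute at most $e^{-2n^2(\eta+o(1))}$.
\end{proof}

We record a consequence for later use. It is the counterpart of \cite[Theorem 2.2]{VV} for general $\sigma$.

\begin{corollary}\label{root}
For every admissible sequence, $n^{-2}\log\gamma_n\to2c_v$.
\end{corollary}

\begin{proof}
For the lower bound, apply Lemma \ref{BW} to $P_n/\sqrt{\gamma_n}$ at a large $s$, and use $M_{P_n}(t)\ge nt$. For the upper bound, note that $U(s)=\int\max(s,s')\,d\nu(s')-c_v$. Since $|x-z_i|\le2\max(|x|,|z_i|)$, Lemma \ref{nodes}(b) applies to $e^{-n^2(c_v+2\eta)}\prod(x-z_i)$ with $\Omega$ empty. Hence $\gamma_n\le e^{2n^2(c_v+2\eta)}$ for large $n$.
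\end{proof}

\section{Gluing the global and local scales}\label{secglue}
Let $s_0$ be a bulk point or a soft edge, and let $\kappa=v''(s_0)$. In the bulk let $j/n\to v'(s_0)$. At an edge let $j\in\{n-1,n,n+1\}$. Shrink $I=[a,b]$ so that $U=v$ near $I$ in the bulk, and near $[a,s_0)$ at an edge. Then $U\le v$ on $I$, and $\nu$ has no atom at $a$ or $b$. For large $n$ we have $0<\kappa_0\le V_n''\le\kappa_1<D$ on $nI$, with constants $\kappa_0,\kappa_1$.

Put $x=e^{t_j}y$ and $h=\log|y|$, and define
\[ (Sp)(y)=e^{-V_n(t_j)}y^{-j}p(x),\qquad \varrho_n(y)=e^{2V_n(t_j)}y^{2j}w_n(x). \]
Then $p\tilde p\,d\mu_n=(Sp)(S\tilde p)\varrho_n\,d\sigma_{t_j}$. Since $t_j/n\to s_0$, Equation \eqref{tj} and Taylor's formula give
\begin{equation}\label{rho}
\varrho_n(y)\to e^{-\kappa h^2}\ \text{ locally uniformly},\qquad \varrho_n(y)\le2e^{-\kappa_0h^2}\ \text{ for }t_j+h\in nI .
\end{equation}
The next two lemmas show that rescaled polynomials grow no faster than elements of the model space, and that every power of $y$ in the model can be approximated.

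\begin{lemma}\label{upper}
There is $C$ such that, for each $R$ and all large $n$,
\[ |Sp(y)|\le C\|p\|\,e^{\kappa h^2/2}\qquad(y\in\C^*,\ |h|\le R,\ \deg p\le n+1). \]
\end{lemma}

\begin{proof}
Let $\|p\|=1$ and $|t_*-t_j|\le R$. By Taylor's formula it suffices to bound $M_p(t_*)-V_n(t_*)$ by a constant independent of $R$. We may assume that this quantity is positive. Let $\theta$ maximise \eqref{pen} over $nI$, with $f=p$ and $V=V_n$. By Lemma \ref{BW} and $U\le v$ on $I$,
\[ \delta(\theta-t_*)^2\le M_p(\theta)-V_n(\theta)\le o(n^2). \]
Hence $\theta/n\to s_0$, and Lemma \ref{samp} gives the bound.
\end{proof}

\begin{lemma}\label{test}
Fix $k\in\Z$, with $k\le0$ at an edge. There are real polynomials $T_{n,k}$ such that $ST_{n,k}\to y^k$ locally uniformly on $\C^*$ and
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{n\to\infty}\int_{|t-t_j|>R}T_{n,k}^2\,d\mu_n=0 .
\end{equation}
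In the bulk, $\deg T_{n,k}<n$. At an edge, $T_{n,k}$ has degree $j+k$ and leading coefficient $e^{V_n(t_j)-(j+k)t_j}$.
\end{lemma}

\begin{proof}
Let $\Omega\ni s_0$ be an open interval with closure in $(a,b)$. Define
\[ W(s)=v(s_0)+v'(s_0)(s-s_0)+\int_{s'<a}(s'-s)_+\,d\nu(s')+\int_{s'>b}(s-s')_+\,d\nu(s'). \]
The function $U-W$ and its derivative vanish at $s_0$, and $(U-W)''=\nu|_I$. So $U-W$ is bounded below by a positive constant to the left of $\Omega$, and in the bulk also to the right. At an edge, $W=U$ to the right of $\Omega$, and there $v-U$ is positive and eventually non-decreasing. In both cases there is $\eta>0$ such that
\begin{equation}\label{gap}
W\le\max(U,v)-2\eta\quad\text{outside }\Omega .
\end{equation}
Take the points $z_i$ of Lemma \ref{nodes}(a) for this $\eta$, and set
\[ T_{n,k}(x)=e^{V_n(t_j)}(e^{-t_j}x)^{j+k}\prod_{s_i<a}\Bigl(1-\frac{z_i}x\Bigr)\prod_{s_i>b}\Bigl(1-\frac x{z_i}\Bigr). \]
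The first product has $n(U'(a)+o(1))$ factors, and $U'(a)<v'(s_0)$. Hence $T_{n,k}$ is a polynomial for large $n$. In the bulk its degree is $n(v'(s_0)+1-U'(b)+o(1))<n$. At an edge the second product is empty.

The polynomial $T_{n,k}$ vanishes on $N_\eta$, because $U\le v$ on $I$. From $|1-z|\le2\max(1,|z|)$ we obtain $M_{T_{n,k}}(ns)\le n^2(W(s)+o(1))$ locally uniformly. By \eqref{gap} and Lemma \ref{nodes}(b), the region $t\notin n\Omega$ contributes $o(1)$ to \eqref{tight}.

For complex $x$ with $\log|x|\in n\Omega$, both products are $1+O(ne^{-cn})$ for some $c>0$. There $ST_{n,k}=y^k(1+o(1))$ uniformly, and \eqref{rho} completes the proof.
\end{proof}

\begin{lemma}\label{limit}
Suppose that $t_j\to\tau$ modulo $\ell$ along a subsequence. Let $\deg p_n\le n+1$, with $\|p_n\|$ bounded. Along a further subsequence, $Sp_n$ converges locally uniformly on $\C^*$ to some $f\in\cH_\tau$, and for every $k$ allowed in Lemma \ref{test}
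\[ \int p_nT_{n,k}\,d\mu_n\to\int f(y)\,y^k\,d\lambda_\tau(y). \]
\end{lemma}

\begin{proof}
Lemma \ref{upper} and Montel's theorem give a limit $f$ satisfying the first condition in \eqref{growth}. By \eqref{rho}, $\varrho_n\,d\sigma_{t_j}\to d\lambda_\tau$ vaguely on $\R^*$. Therefore $\int|f|^2d\lambda_\tau\le\liminf\|p_n\|^2$, and $f\in\cH_\tau$ by Lemma \ref{riesz}. The displayed limit holds if a continuous cut-off with compact support in $\R^*$ is inserted in the variable $y$. The Cauchy--Schwarz inequality and \eqref{tight} allow us to remove it.
\end{proof}

\section{Proofs of the asymptotic theorems}\label{secproof}
The model is continuous and periodic in $\tau$. It is therefore enough to identify the limits along subsequences of the kind given by Lemma \ref{limit}.

\begin{proof}[Proof of Theorem \ref{T1}]
Take $p_n=P_j/\sqrt{\gamma_j}$. Then $Sp_n$ is a polynomial in $1/y$ with constant term
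\[ c_n=e^{jt_j-V_n(t_j)}\gamma_j^{-1/2}. \]
Its limit $f\in\cH_\tau$ contains no positive powers of $y$. By the maximum principle the convergence is uniform on $|y|\ge\varepsilon$, and $c_n\to c=f(\infty)\ge0$.

For $k<0$ we have $\deg T_{n,k}<j$, so $f$ is orthogonal to $y^k$. Hence $f=cF_\tau$. The leading coefficient of $T_{n,0}$ gives $c_n\int p_nT_{n,0}\,d\mu_n=1$, and in the limit $c^2\Gamma(\tau)=1$. This proves the formulas for $P_j$ and $\gamma_j$ when $j=n-1,n,n+1$.

Equation \eqref{tj} gives $t_{n\pm1}=t_n\pm1/\kappa+o(1)$. As a function of real $j$, the quantity $jt_j-V_n(t_j)$ has derivative $t_j$. Its increment from $n-1$ to $n$ is therefore $t_n-1/(2\kappa)+o(1)$, which yields $\alpha_n=\gamma_n/\gamma_{n-1}$. Finally, the coefficient of $z^{j-1}$ in $P_j$ is $e^{t_j}(\Lambda(t_j)+o(1))$, and $\beta_n$ is its value at $j=n$ minus its value at $j=n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
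Fix $y'\in\C^*$ and put $p_n(x)=e^{-V_n(t_j)}(y')^{-j}K_n(x,e^{t_j}y')$. The left side of \eqref{univ} is $Sp_n(y)$, and
\[ \int p_nT\,d\mu_n=(ST)(y')\qquad(\deg T<n). \]
Taking $T=\overline{p_n}$ and using Lemma \ref{upper}, we see that $\|p_n\|$ is bounded, locally uniformly in $y'$. Taking $T=T_{n,k}$, we see that the limit $f\in\cH_\tau$ satisfies $\int fy^kd\lambda_\tau=(y')^k$.

In the bulk this holds for all $k$, so $f=\cK_\tau(\cdot,y')$. At an edge it holds for $k<0$, and $f$ contains only negative powers, so $f=\cK^-_\tau(\cdot,y')$. By Lemma \ref{upper} the rescaled kernels are locally bounded in both variables. The convergence is therefore locally uniform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The preceding proofs use admissibility only through \eqref{rho} and Lemmas \ref{upper} and \ref{test}, which we verify directly. Choose $J=[a,\infty)$ so that, for $t\in J$, we have $0<\kappa_0\le V''\le\kappa_1<D$ and the factor $1+o(1)$ lies in $[\frac12,2]$. Since $t_j\to\infty$, Equation \eqref{rho} holds with $J$ in place of $nI$.

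For any non-zero polynomial $p$, the function \eqref{pen} tends to $-\infty$ as $t\to\infty$. Since $M_p$ is non-decreasing, \eqref{pen} is increasing on $[a,a+L]$ once $t_*$ exceeds a constant independent of $p$. Thus Lemma \ref{samp} applies and gives the conclusion of Lemma \ref{upper}, for polynomials of every degree.

In Lemma \ref{test} take $T_{n,k}=e^{V(t_j)}(e^{-t_j}x)^{j+k}$, so that $ST_{n,k}=y^k$. Its degree is as required. The region $t\in J$ is controlled by \eqref{rho}. On $|x|\le e^a$, Taylor's formula gives
\[ |T_{n,k}(x)|\le\exp\bigl(V(a)-\tfrac12\kappa_0(t_j-a)^2-k(t_j-a)\bigr)\to0.\qedhere \]
\end{proof}

\section{Recurrence coefficients and the $q$-Freud equations}\label{secP}
We compare the weight \eqref{wdef} with a weight that is exactly self-similar. Put
\[ \Phi^*(y)=y^{2m}\Phi(1/y),\qquad E(y)=\prod_{k\ge1}\Phi^*(q^ky)=\sum_{k\ge0}E_ky^{2k},\qquad \omega(x)=\frac{w(x)}{E(1/x)}. \]
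Then $w(qx)=\Phi(x)w(x)$ and $\omega(qx)=x^{2m}\omega(x)$. For a symmetric reference measure $\sigma$, the measures $d\mu=|x|w\,d\sigma$ and $d\lambda=|x|\omega\,d\sigma$ therefore satisfy
\begin{equation}\label{pearson}
\int f\,d\mu=q\int\Phi(x)f(qx)\,d\mu,\qquad \int f\,d\lambda=q\int x^{2m}f(qx)\,d\lambda .
\end{equation}
The following converse uses a transformation studied for the Stieltjes--Wigert moment problem by Christiansen \cite{Chr}.

\begin{lemma}\label{fixed}
Suppose that a non-zero symmetric measure on $\R$ with finite moments satisfies the first identity in \eqref{pearson} for all polynomials $f$. Then it has the same moments as $|x|w\,d\sigma$ for some symmetric reference measure $\sigma$. The same holds for measures on $\R^*$, the second identity, Laurent polynomials and $|x|\omega\,d\sigma$.
\end{lemma}

\begin{proof}
The symmetric measures with the given moments form a convex set. The moment bounds give tightness and uniform integrability of polynomials, so the set is weakly compact. The right side of the identity defines a continuous affine map of this set into itself. By the Markov--Kakutani theorem there is a fixed point $\mu$. It has no atom at $0$, since $\mu(\{0\})=q\mu(\{0\})$. The identity now holds for all test functions, and says that $d\mu/(|x|w)$ is invariant under $x\mapsto qx$. The second case is identical, with negative moments giving tightness at $0$.
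\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(i)]
Any positive sequence $\alpha_n$ comes from a symmetric measure $\mu$ with finite moments. Let $\Delta_n$ be its $n\times n$ Hankel determinant. The functionals $\int\Phi f\,d\mu$ and $q^{-1}\int f(x/q)\,d\mu$ have Hankel determinants $\Delta_n\det[\Phi(\mathcal J)]_n$ and $\Delta_nq^{-n^2}$. A symmetric positive definite functional is determined by its Hankel determinants. So Equation \eqref{hier} is equivalent to the first identity in \eqref{pearson} for polynomials. Now apply Lemma \ref{fixed}.
\end{proof}

Fix a symmetric $\sigma$, and set
\[ \fm_n=\int x^{2n}d\mu,\qquad \fM_n=\int|x|^{2n}d\lambda,\qquad \Gamma_n=\inf_{c_k}\int\Bigl|x^n+\sum_{k<n}c_kx^k\Bigr|^2d\lambda, \]
where the sum is finite and may include negative $k$. In this section $e_n=x^n/\sqrt{\fM_n}$ for $n\in\Z$. By \eqref{pearson}, the operator $(\cQ f)(x)=q^{1/2}x^mf(qx)$ is unitary on $L^2(\lambda)$. Consequently
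\begin{equation}\label{scal}
\cQ e_n=e_{n+m},\qquad \fM_{n+m}=q^{-2n-1}\fM_n,\qquad \Gamma_{n+m}=q^{-2n-1}\Gamma_n .
\end{equation}
The relation for $\fM_n$ also holds for half-integers $n$, so $q^{n(n+1-m)/m}\fM_n$ is periodic. It follows that
\begin{equation}\label{decay}
\int|e_je_k|\,d\lambda=O\bigl(q^{(j-k)^2/(4m)}\bigr).
\end{equation}

\begin{lemma}\label{conv}
As $n\to\infty$, $\fm_n/\fM_n\to1$ and $(\gamma_n-\Gamma_n)/\fM_n\to0$.
\end{lemma}

\begin{proof}
We have $\int|\cQ^if|^2d\mu=\int|f|^2E(q^i/x)\,d\lambda$, and $E(q^i/x)\to1$ locally uniformly on $\R^*$. On $\R$ the polynomial $\Phi^*$ is positive, equals $1+O(y^2)$ near $0$, and exceeds $1$ near infinity. So all products of consecutive factors $\Phi^*(q^k/x)$ are bounded below by one constant $c>0$. Thus
\[ c\le E(q^i/x)\le c^{-1}E(q^{i_0}/x)\qquad(i\ge i_0). \]
If $f$ is a Laurent polynomial, choose $i_0$ so that $\cQ^{i_0}f$ is a polynomial. Dominated convergence gives $\int|\cQ^if|^2d\mu\to\int|f|^2d\lambda$. This proves the first claim, and also
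\[ \limsup_{i\to\infty}\gamma_{n+im}/\fM_{n+im}\le\Gamma_n/\fM_n . \]

For the reverse inequality put $f_i=\cQ^{-i}P_{n+im}/\sqrt{\fM_{n+im}}$. These functions lie in $e_n+\operatorname{span}\{e_k\}_{k<n}$. They are bounded in $L^2(\lambda)$, because $E\ge c$. Any weak limit lies in the closure of the same affine space, so its squared norm is at least $\Gamma_n/\fM_n$. Weak lower semicontinuity on compact subsets of $\R^*$ gives $\liminf\int|f_i|^2E(q^i/x)\,d\lambda\ge\Gamma_n/\fM_n$.
\end{proof}

By \eqref{scal}, the Gram matrix of the $e_n$ is block Toeplitz, with symbol
\[ \Sigma(\zeta)=\Bigl(\sum_{i\in\Z}\zeta^i\int e_{j+im}e_k\,d\lambda\Bigr)_{0\le j,k<m}. \]
By \eqref{decay}, $\Sigma$ is holomorphic on $\C^*$. It depends continuously on $\fM_0,\dots,\fM_{m-1}$. The matrix Szeg\H{o} theorem \cite{WM} states that, for a stationary vector sequence, the determinant of the one-step prediction error is the geometric mean of the determinant of the spectral density. Here it reads
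\begin{equation}\label{szego}
\prod_{n=0}^{m-1}\frac{\Gamma_n}{\fM_n}=\exp\int_{|\zeta|=1}\log\det\Sigma(\zeta)\,\frac{|d\zeta|}{2\pi}.
\end{equation}

\begin{lemma}\label{pos}
If $r\ge m$, then $\Gamma_n>0$ for all $n$.
\end{lemma}

\begin{proof}
Suppose that $\det\Sigma(\zeta)=0$ with $|\zeta|=1$. Then there is a non-zero polynomial $g$ of degree less than $m$ such that $f=\sum_{i\in\Z}\zeta^i\cQ^ig$ satisfies $\int f\bar g\,d\lambda=0$. The function $f$ is non-zero and holomorphic on $\C^*$, and $\zeta\cQ f=f$. Splitting $\R^*$ into the dilates of $\{q<|x|\le1\}$, and using \eqref{decay} to rearrange, we find
\[ 0=\int f\bar g\,d\lambda=\int_{q<|x|\le1}|f|^2d\lambda . \]
So $f$ vanishes on $\supp\sigma$. By the relation $f(x)=\zeta q^{1/2}x^mf(qx)$ and the argument principle, $f$ has exactly $m$ zeros in the annulus $q<|x|\le1$. Hence $r=m$, and $\supp\sigma$ is exactly the zero set of $f$, with all zeros simple.

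The quotient of two such functions is holomorphic on $\C^*$ with $q$-periodic modulus, and is therefore constant. So $\det\Sigma$ has at most one zero on the unit circle. Since it is analytic, the integral in \eqref{szego} is finite.
\end{proof}

To recover moments from recurrence coefficients we use Flajolet's path expansion \cite{Fla}.

\begin{lemma}\label{paths}
Let $0<\rho<1$, and let $\rho^na_n$ be a positive periodic sequence on $\Z$. Then the sum over all Young diagrams
\begin{equation}\label{Z}
Z_n=\sum_Y\prod_{(i,j)\in Y}\frac{a_{n+1-i-j}}{a_{n+2-i-j}}
\end{equation}
converges, is periodic in $n$, and depends continuously on the periodic sequence. For any symmetric measure with $\alpha_n/a_n\to1$, the even moments satisfy $\fm_n/\gamma_n-Z_n\to0$.
\end{lemma}

\begin{proof}
The ratio $\fm_n/\gamma_0$ is a sum over Dyck paths of length $2n$, in which an up-step to height $h$ has weight $\alpha_h$. The highest path has weight $\gamma_n/\gamma_0$. Every path arises from it by removing a unique diagram $Y\subset\{i+j\le n\}$, and removing the box $(i,j)$ multiplies the weight by $\alpha_{n+1-i-j}/\alpha_{n+2-i-j}$.

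Along $k$ consecutive boxes of a row or column this product telescopes, and is at most $C\rho^k$. A diagram is a disjoint union of at most $2\sqrt{|Y|}$ such segments, namely the two parts of each diagonal hook. Its weight is thus at most $C^{2\sqrt{|Y|}}\rho^{|Y|}$, and the same bound holds in \eqref{Z}. There are $e^{O(\sqrt N)}$ diagrams of size $N$, so dominated convergence gives all the claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(ii)]
Let $r\ge m$. Lemmas \ref{conv} and \ref{pos} give $\alpha_n\sim\Gamma_n/\Gamma_{n-1}$. By \eqref{scal}, this is Equation \eqref{per} with $\xi$ periodic and $\xi_1\cdots\xi_m=1$.

To prove \eqref{slab} for even $m$, first replace $d\sigma$ by $d\sigma+\varepsilon\,dx/|x|$. Since $\int\log w(x)\,dx/(1+x^2)>-\infty$, Krein's criterion shows that the moment problem is now indeterminate. The orthonormal polynomials of both kinds are then square summable at $0$ \cite{Akh}. In other words,
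\[ \sum_k\prod_{i=1}^k\frac{\alpha_{2i-1}}{\alpha_{2i}}<\infty,\qquad \sum_k\prod_{i=1}^k\frac{\alpha_{2i}}{\alpha_{2i+1}}<\infty . \]
Increasing $k$ by $m/2$ multiplies the terms by factors tending to $qX$ and $q/X$ respectively. This gives \eqref{slab}. As $\varepsilon\downarrow0$, the infimum defining $\Gamma_n$ decreases to its value at $\varepsilon=0$. So \eqref{slab} holds for $\sigma$ itself.

Let $r<m$. Since $\log w(e^t)=-mt_+^2/\ell+O(1+t_+)$, the constant sequence $\mu_n=\mu$ is admissible with $v(s)=\kappa s_+^2/2$, where $\kappa=m/\ell>D$. Put $b=(\kappa D)^{-1/2}<1/D$. Let $U$ vanish near $-\infty$, with $U''=D$ on $[b-1/D,b]$ and $U''=0$ elsewhere. Then $U(b)=v(b)=1/(2D)$.

We have $U\ge v$ on $[b-1/D,b]$, because $U-v$ is non-negative for $s\le0$ and concave on $[0,b]$. We have $U\le v$ elsewhere, because $v'(b)>1$. Thus $U$ is the equilibrium potential, and $c_v=b-1/(2D)$. Corollary \ref{root} gives the stated limit.
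\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(iii)]
For $n\in\Z$ put $a_n=q^{1-2n/m}\xi_n$, $g_0=1$ and $g_n=a_ng_{n-1}$. Define $Z_n$ by \eqref{Z}.

\emph{Uniqueness.} Suppose that a positive solution satisfies \eqref{per}, and choose $\sigma$ by part (i). By Lemmas \ref{conv} and \ref{paths}, the periodic sequence $\fM_nZ_{n-1}/(\fM_{n-1}a_nZ_n)$ tends to $1$, and hence equals $1$. After multiplying $\sigma$ by a constant, $\fM_n=g_nZ_n$. Expanding $d\mu=E(1/x)\,d\lambda$ gives the connection formula
\begin{equation}\label{conn}
\fm_n=\sum_{k\ge0}E_k\,g_{n-k}Z_{n-k}.
\end{equation}
Termwise integration is justified by $\sum|E_k|y^{2k}\le CE(y)$ on $\R$. Indeed, replacing the coefficients of $\Phi^*$ by their absolute values changes $\Phi^*(y)$ by a factor $1+O(\min(y^2,y^{-2}))$. So $\xi$ determines the solution.

\emph{Construction of $\sigma$.} Let $\mu^0$ be a symmetric probability measure whose recurrence coefficients are exactly $a_1,a_2,\dots$. Its monic orthogonal polynomials $P^0_N$ have squared norms $g_N$. Define measures $\lambda^{(i)}$ on $\R^*$ by
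\[ \int f\,d\lambda^{(i)}=g_{im}^{-1}\int f(q^ix)\,x^{2im}\,d\mu^0 . \]
We have $g_{n+im}=q^{-2in}g_ng_{im}$. Hence Lemma \ref{paths} gives $\int x^{2n}d\lambda^{(i)}\to g_nZ_n$ for every $n\in\Z$. A weak limit of the $\lambda^{(i)}$ has these even moments, and they satisfy the relation for $\fM_n$ in \eqref{scal}. Lemma \ref{fixed} now provides $\sigma$ with $\fM_n=g_nZ_n$.

By Lemma \ref{conv}, it remains to prove that $\Gamma_n=g_n$. If $f$ is a Laurent polynomial with leading term $x^n$, then $q^{-in}x^{im}f(q^ix)$ is a monic polynomial for large $i$. So $\int|f|^2d\lambda^{(i)}\ge g_n$, and therefore $\Gamma_n\ge g_n$.

\emph{The reverse inequality.} Assume first that $m$ is odd, or that both inequalities in \eqref{slab} are strict. Put
\[ \epsilon_{N,k}=\frac{a_{N-1}a_{N-3}\cdots a_{N+1-2k}}{a_Na_{N-2}\cdots a_{N+2-2k}} . \]
For odd $m$, increasing $k$ by $m$ multiplies $\epsilon_{N,k}$ by $q^2$. For even $m$, increasing $k$ by $m/2$ multiplies it by $qX^{\pm1}<1$. Hence $\epsilon_{N,k}\le C\rho^{2k}$ for some $\rho<1$. Write
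\[ P^0_N(x)=\sum_k(-1)^kd_{N,k}\,a_{N-1}a_{N-3}\cdots a_{N+1-2k}\,x^{N-2k}, \]
with $d_{N,k}=0$ for $N<2k$. The three-term recurrence becomes
\[ d_{N+1,k}=\epsilon_{N,k}d_{N,k}+d_{N-1,k-1}. \]
For each $k$, $\sup_Nd_{N,k}$ is finite, since the coefficient of $x^{N-2k}$ is at most $(a_1+\dots+a_{N-1})^k$ in modulus. For large $k$, the recurrence gives $\sup_Nd_{N,k}\le(1-C\rho^{2k})^{-1}\sup_Nd_{N,k-1}$. So the $d_{N,k}$ are uniformly bounded.

By Lemma \ref{paths}, the $k$th term of $P_N^0$ has norm $O(\sqrt{g_N\epsilon_{N,k}})=O(\rho^k\sqrt{g_N})$ in $L^2(\mu^0)$. The sum of the terms with $k\le K$ therefore has squared norm at most $g_N(1+C\rho^K)^2$. Take $N=n+im$ and rescale. We obtain Laurent polynomials $x^n+\dots+c_Kx^{n-2K}$ whose coefficients are bounded in $i$, and whose squared norms in $L^2(\lambda^{(i)})$ are at most $g_n(1+C\rho^K)^2$. Letting $i\to\infty$ along a subsequence and then $K\to\infty$ gives $\Gamma_n\le g_n$.

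Finally, suppose that equality holds in \eqref{slab}, and approximate $\xi$ by points of $\Xi_m$ where both inequalities are strict. The symbols $\Sigma$ converge locally uniformly on $\C^*$. The limiting determinant is not identically zero, by \eqref{szego} and $\Gamma_n\ge g_n$. Hurwitz's theorem and Jensen's formula then show that the integrals in \eqref{szego} converge. Hence $\prod_{n=0}^{m-1}\Gamma_n=\prod_{n=0}^{m-1}g_n$. Together with $\Gamma_n\ge g_n$ and \eqref{scal}, this gives $\Gamma_n=g_n$ for all $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $\Phi=1+x^4$. We first compare Equations \eqref{qP} and \eqref{hier}. Every symmetric $\sigma$ is a mixture of the lattices $\pm cq^\Z$. By the intermediate value theorem, its value of $\alpha_1=\fm_1/\fm_0$ is attained by a single lattice. Since $\alpha_1$ determines the solution, each positive solution of \eqref{hier} comes from a single lattice. It therefore solves \eqref{qP}, by \cite[Theorem 8.2]{JL2}.

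Conversely, with $x_n=q^{n-1}\alpha_n$, Equation \eqref{qP} reads
\[ (x_nx_{n+1}-1)(x_nx_{n-1}-1)=q^n(1+x_n^2). \]
It expresses each $\alpha_n$ as a rational function of $\alpha_1$, and no denominator vanishes along a positive solution. These functions satisfy the polynomial equations \eqref{hier} for infinitely many $\alpha_1$, by Theorem \ref{T4}(iii), and hence identically. So the two equations have the same positive solutions.

Here $r\ge2=m$ always, and $(\xi_1,\xi_2)=(\xi,1/\xi)$ with $q^{1/2}\le\xi\le q^{-1/2}$. From $\fm_{n+2}=(q^{-2n-1}-1)\fm_n$ and Lemma \ref{conv} we obtain $(q^{2n+1};q^4)_\infty\fm_n=\fM_n$. Also $\fM_1/\fM_0=\xi Z_1/Z_0$.

In $Z_0$, a box has weight $q\xi^{2}$ if $i+j$ is even and $q\xi^{-2}$ otherwise. Decomposing diagrams into $2$-cores and $2$-quotients \cite[I.1, Example 8]{Mac} gives
\[ (q^2;q^2)_\infty^2Z_0=\sum_{k\in\Z}q^{2k^2-k}\xi^{2k}=(q^4,-q\xi^2,-q^3\xi^{-2};q^4)_\infty . \]
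The sum $Z_1$ is obtained by replacing $\xi$ with $1/\xi$, and the formula for $\alpha_1$ follows.
\end{proof}

\section{Conclusion}
Theorems \ref{T1}--\ref{T3} reduce the local asymptotics of $q$-orthogonal polynomials with general weights to one Gaussian model for each reference measure. The essential condition is that the density $\kappa$ of the particles be smaller than the density $D$ of the support. Theorem \ref{T4} shows that the same threshold divides the positive solutions of the $q$-Freud equations into two classes. It also accounts for the oscillations observed numerically in \cite{JL2}.

Some questions remain. Our compactness argument gives no rate of convergence. We have not treated the inner edges of $\supp\nu$, and when the upper end of $\supp\nu$ is saturated we obtain only Corollary \ref{root} for the norms. At the threshold $\kappa=D$ we have treated only the weights \eqref{wdef}.

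\appendix
\section{Properties of the equilibrium potential}\label{appU}
This is the radial form of the usual constrained equilibrium problem; compare \cite{VV}.

\begin{lemma}\label{comp}
A function $U$ as in Definition \ref{eqdef} exists. Let $u$ be convex with slopes in $[0,1]$, and suppose that $u''\ge D$ on $\{u>v\}$, meaning $u\le v$ if $D=\infty$. Then $u\le U$. In particular $U$ is unique.
\end{lemma}

\begin{proof}
Let the monotonicity conditions on $v$ hold outside $(-A,A)$, and let $B>A+1/D$. Let $\nu$ minimise the weakly continuous functional
\[ 2\int v\,d\nu-\iint\max(s,s')\,d\nu(s)\,d\nu(s') \]
over probability measures $\nu\le D\,ds$ on $[-B,B]$. Let $\mathcal A$ be the support of $D\,ds|_{[-B,B]}-\nu$, with $\mathcal A=[-B,B]$ if $D=\infty$. Moving a small mass from $\supp\nu$ to $\mathcal A$ cannot lower the functional. Hence there is $c_v$ such that $U(s)=\int\max(s,s')\,d\nu(s')-c_v$ satisfies $U\ge v$ on $\supp\nu$ and $U\le v$ on $\mathcal A$.

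Both $[-B,-A]$ and $[A,B]$ meet $\mathcal A$. Moreover, $U-v$ is non-decreasing on $(-\infty,-A]$ and non-increasing on $[A,\infty)$. So $U\le v$ outside $(-B,B)$, and $U$ has the required properties.

Now let $u$ be as stated, and consider a point where $u>U$. If $u>v$ there, then $u''\ge D\ge U''$ nearby. Otherwise $U<v$ there, and $U''=0$ nearby. So $u-U$ is locally convex where it is positive, and $(u-U)_+$ is convex on $\R$. It is also bounded, by the conditions on the slopes, and is therefore constant. If the constant were positive, we would have $u>v$, and so $U''=u''\ge D$, on a full neighbourhood of $\max\supp\nu$. This is impossible.
\end{proof}

\end{document}
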